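\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Lo}{{\mathcal L}}
\newcommand{\Hi}{{\mathcal H}}
\newcommand{\one}{{\bf 1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Failure of speed selection]{Failure of speed selection for non-monotone delay non-local reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the monostable equation $v_t=v_{xx}-v+\int_\R K(y)g(v(t-h,x-y))dy$. If $g$ is monotone, or lies below its tangent at zero, then all compactly supported data spread with the same speed. We prove that, in a broad class of unimodal birth functions, this property is lost as soon as $g$ has one point of negative slope above that tangent, however small the slope is. For every such $g$ and every $h>0$ there is a smooth compactly supported kernel for which the speed depends on the initial datum and, for some data, does not exist. In fact, the front can be made to obey any finite-dimensional law of motion with any prescribed accuracy. If $g'(0)\ge2$ and the delay is large, the kernel can be chosen even.
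\end{abstract}

\noindent{\it Keywords}: spreading speed, pushed front, Allee effect, non-local, delay, chaos

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq}
v_t(t,x)=v_{xx}(t,x)-v(t,x)+\int_\R K(y)g(v(t-h,x-y))dy,\qquad x\in\R,\ t>0.
\end{equation}
It governs the adult density of a species whose juveniles mature in time $h>0$ and disperse according to the probability density $K$ \cite{SWZ}. The birth function $g$ has two fixed points, $0$ and $\kappa>0$, and $g'(0)>1$. The basic question is how fast a localized population invades. We measure the invasion by
$$x_\beta(t):=\sup\{x\in\R: v(t,x)\ge\beta\}.$$
If (\ref{eq}) has a spreading speed $c_*$ to the right, then $x_\beta(t)/t\to c_*$ for all small $\beta>0$ and every non-zero compactly supported datum.

Under standard assumptions on $K$, a spreading speed is known to exist in two cases. The first is that of a non-decreasing $g$, where the comparison principle applies \cite{W,LZ1,LZ2}. The second is the subtangential case $g(u)\le g'(0)u$. There one encloses $g$ between two monotone functions with the same linear speed, an idea of Thieme \cite{Th,ThZ,YZ}. The finer theory has the same two branches. For monotone $g$ in the local equation, Solar and Trofimchuk \cite{ST1,ST2} proved convergence to pushed and pulled waves. For non-monotone $g$ and asymmetric $K$, Solar \cite{S} proved the global stability of wavefronts, including critical and backward ones, when $|g|_{Lip}=g'(0)$ and $g$ is a contraction on an interval $I_g$ around $\kappa$. He deduced that the tail of the initial datum selects the speed.

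Neither case covers a population that has both a weak Allee effect and overcompensation. The two monotone envelopes then give different speeds in general. Has\'ik {\it et al} \cite{HKNT} studied pushed waves in this regime for the local equation. For recursions with a strong Allee effect, Sullivan {\it et al} \cite{Su} observed fluctuating speeds numerically, and Nestor and Li \cite{NL} constructed waves of period two for a piecewise constant growth function. Monostable solutions without an asymptotic speed are known in heterogeneous media \cite{GGN} and for data with oscillating tails \cite{HN}. As far as we know, the existence of a spreading speed for the homogeneous equation (\ref{eq}) has remained open outside the two classical cases.

We answer this question in the negative, and we do so for a whole class of birth functions. Each classical hypothesis prevents $g$ from decreasing at a point above its tangent at zero. We show, under a condition on the shape of $g$, that a single such point is enough to destroy the spreading speed for a suitable kernel. Since the slope at that point may be arbitrarily small, monotonicity cannot be relaxed to any bound of the form $g'\ge-\varepsilon$. We also show that the front can then follow any finite-dimensional dynamics.

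Our proof reduces (\ref{eq}) to a system of ordinary differential equations for the positions of finitely many transition layers. Reductions of this kind go back to Amari's work on neural fields \cite{A}. The realization of prescribed dynamics through networks is due to Vakulenko \cite{V}, and it was implemented with interacting kinks of reaction-diffusion systems in \cite{CW}. Chaotic motion of a bistable front in a multi-component system was proved in \cite{CHR}. Those models have inhibitory couplings or several components. Equation (\ref{eq}) is scalar and monostable, and its kernel is non-negative. The main new point is how to obtain couplings of both signs from a weak overcompensation, and how to keep control of them for all time.

Section 2 contains the main results. In Section 3 we prove two estimates for an auxiliary bistable equation. In Section 4 we construct the kernel and carry out the reduction, and in Section 5 we deduce the theorems.

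\section{Main Results and Discussion}

\subsection{Non-existence of a spreading speed}
Initial data are continuous non-negative functions on $[-h,0]\times\R$, and we measure their distance in the uniform norm. Our hypotheses are the following.

\medskip
{\bf (M)} $g\in C^2([0,\infty))$ is bounded, $g(0)=0$, $g'(0)>1$ and $g>0$ on $(0,\infty)$. It is non-decreasing up to some point and non-increasing afterwards.

\medskip
{\bf (A)} For some $u_1>0$, $(g(u)/u)'$ is positive on $(0,u_1)$ and negative on $(u_1,\infty)$. For some $u_2>0$ we have $g'>0$ on $[0,u_2]$ and $\int_0^{u_2}g>\frac12u_2g(u_2)$.

\medskip
{\bf (O)} There is $u_0>0$ such that $g'(u_0)<0$ and $g(u_0)>g'(0)u_0$.

\medskip
The first part of {\bf (A)} is the usual form of a weak Allee effect, and it implies that $g$ has exactly one positive fixed point. The second part places the unique positive root $b_0$ of $\int_0^bg=\frac12bg(b)$ on the increasing branch of $g$. We write $M=\max g$ and let $u_m$ be the largest point with $g(u_m)=M$. By {\bf (O)}, $M>g'(0)u_m$. Throughout, $\beta$ is any level in $(0,b_0/2]$.

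\begin{thm}\label{T1}
Assume {\bf (M)}, {\bf (A)} and {\bf (O)}, and let $h>0$, $\varepsilon\in(0,1)$. There are a probability density $K\in C_c^\infty(\R)$, numbers $c\in\{0,1\}$ and $\sigma_*,t_*>0$, and a compact interval $\mathcal I$ with the following properties.
\begin{itemize}
\item[(i)] For each $s\in[-1,1]$, the data supported in $\mathcal I$ contain a non-empty open set on which all limit points of $x_\beta(t)/t$ lie within $\varepsilon\sigma_*$ of $c+s\sigma_*$.
\item[(ii)] For each sequence $(s_j)_{j\ge0}$ in $[-1,1]$ there are a datum supported in $\mathcal I$, a Lipschitz function $X$ with $x_\beta-X$ bounded, and times $0=T_0<T_1<\cdots$ such that $|T_{j+1}-T_j-t_*|\le\varepsilon t_*$ and
$$\Big|\frac{X(T_{j+1})-X(T_j)}{T_{j+1}-T_j}-c-s_j\sigma_*\Big|\le\varepsilon\sigma_*\quad\hbox{for all }j\ge0.$$
\end{itemize}
One can always take $c=0$. If $M>2u_m$ and $h$ is large, depending on $g$ and $\varepsilon$, one can instead take $K$ even and $c=1$.
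\end{thm}

\begin{coro}[No spreading speed]\label{C1}
Under the same hypotheses there are a kernel and a compactly supported datum for which
$$\liminf_{t\to\infty}x_\beta(t)/t<c<\limsup_{t\to\infty}x_\beta(t)/t.$$
\end{coro}

When $c=0$, the same equation thus has open sets of forward and of backward invasions. It also has invasions that change direction forever.

\begin{coro}[Nicholson's model with Allee effect]\label{C2}
Theorem \ref{T1} applies to $g(u)=u(p_0+p_1u)e^{-u}$ whenever $p_0>1$ and $p_1\ge4p_0$. If $p_0\ge2$ and $h$ is large, the kernel can be even.
\end{coro}

\begin{coro}[Monotonicity cannot be relaxed]\label{C3}
Let $g_0$ be a non-decreasing function that satisfies {\bf (M)} and {\bf (A)}, is constant on some $[u_3,\infty)$, and has $g_0(u_3)>g_0'(0)u_3$. Then $g_0$ is a $C^2$-limit of functions $g$, equal to $g_0$ on $[0,u_3]$, to which Theorem \ref{T1} applies.
\end{coro}

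These functions $g$ have an arbitrarily small Lipschitz constant on the interval $I_g$ of \cite{S}. They satisfy all the hypotheses on $g$ in the global stability theorem of \cite{S} except $|g|_{Lip}=g'(0)$. So the failure of speed selection has nothing to do with an instability of $\kappa$.

\subsection{Fronts with prescribed dynamics}
Theorem \ref{T1} is a special case of the next result.

\begin{thm}\label{T2}
Assume {\bf (M)}, {\bf (A)} and {\bf (O)}. Let $F:\R^n\to\R^n$ and $H:\R^n\to\R$ be continuous, and let $h,R,\varepsilon>0$. There are a probability density $K\in C_c^\infty(\R)$, numbers $c\in\{0,1\}$ and $x_*,t_*>0$, and a continuous family of data $v^p$, $|p|\le R$, supported in a compact interval $\mathcal I$, with the following property.

To each datum supported in $\mathcal I$ and close enough to $v^p$ there correspond locally Lipschitz functions $P(\tau)$, $Y(\tau)$ with $P(0)=p$, $Y(0)=0$. As long as $|P|\le R$, they satisfy
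$$|P'-F(P)|\le\varepsilon,\qquad |Y'-H(P)|\le\varepsilon,\qquad |x_\beta(t_*\tau)-ct_*\tau-x_*Y(\tau)|\le C_\beta .$$
For the data $v^p$ themselves, $P$ and $Y$ depend continuously on $p$, locally uniformly in $\tau$. One can take $c=0$. If $M>2u_m$ and $h$ is large, depending on $g,F,H,R,\varepsilon$, one can instead take $K$ even and $c=1$.
\end{thm}

No restriction is placed on the length of the time interval. Both theorems hold for planar fronts in $\R^d$, by taking a product kernel.

The mechanism is as follows. In the frame of the front, a part of the kernel carries the offspring far backwards. Near the front only a mass $m<1/g'(0)$ is felt, so the equation is effectively bistable there. A narrow bump of the kernel supports stationary layers, from which we build a front containing several gaps. A second bump copies this pattern backwards and lifts the density between the gaps to the decreasing branch of $g$. We then add a weak forward transport. A gap lowers the density at some distance ahead of it, which raises the number of births there, and a second forward jump brings this surplus to the front. Thus gaps push the front, which cannot happen for monotone $g$. Together with a still weaker direct transport, this yields couplings of either sign between the layers.

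\begin{rem}
Our kernels have several widely separated scales, and the resulting $\sigma_*$ is small. We make no claim for a kernel given in advance, such as a Gaussian. We also leave open the case in which $g$ decreases only below its tangent at zero.
\end{rem}

\section{Two Estimates for a Bistable Equation}

\subsection{Constants and notation}
The function $\int_0^ug-\frac12ug(u)$ has derivative $-\frac12u^2(g/u)'$. By {\bf (A)} it has exactly one positive zero $b_0$, and $u_1<b_0<u_2$. Put $k_0=b_0/g(b_0)$, so that $\int_0^{b_0}(k_0g(u)-u)du=0$. Since $g/u$ has a single hump, $k_0g'(0)<1$, the function $k_0g(u)-u$ changes sign exactly once in $(0,b_0)$, and $k_0g'<1$ on $[b_0,\infty)$.

Choose $\zeta>0$ and $U=u_m+\zeta$ so that
\begin{equation}\label{flat}
|g'|\le g(b_0)/(16M)\quad\hbox{and}\quad g>g(b_0)\qquad\hbox{on }[u_m-\zeta,U].
\end{equation}
Choose $u_*\in(u_m,U)$ with $g'(u_*)<0$, and put $m=u_*/g(u_*)$. Taking $u_*$ close to $u_m$, we have
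$$k_0<m<1/g'(0),\qquad mM<U,\qquad M\le2g(u_*),$$
and also $m<1/2$ if $M>2u_m$. Finally, fix $\eta>0$ and $\gamma<1$ such that $b_0-3\eta>u_1$, $g(b_0-2\eta)\ge\frac34g(b_0)$, and
$$0<mg'\le\gamma\ \hbox{ on }[0,3\eta],\qquad |kg'|\le\gamma\ \hbox{ on }[b_0-3\eta,U]\ \hbox{ for $k$ near $k_0$}.$$
We shall use the following fact:
\begin{equation}\label{attr}
\hbox{the images of $[b_0-2\eta,U]$ under the iterates of $mg$ shrink to $u_*$.}
\end{equation}
Indeed, $mg(u)>u$ on $[b_0-2\eta,u_*)$ and $mg(U)>u_m-\zeta$, so the interval is mapped into itself. The intersection of its images is an interval that is mapped onto itself. By unimodality it lies in $[u_m-\zeta,U]$, where $mg$ is a contraction.

From now on $\Lambda$ is a large parameter. We treat two cases together: either $h$ is fixed and $c=0$, or $h=\Lambda^2$ and $c=1$. We set
$$\delta=\Lambda^{-30},\quad L=\lceil\ln^2\Lambda\rceil,\quad r=\Lambda^{1/2},\quad \ell=\Lambda^{1/10},\quad t_0=L(h+\ell),\quad t_1=10t_0 .$$
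Constants $C$ and small constants $c'>0$ do not depend on $\Lambda$. A quantity is {\it negligible} if it is $O(\Lambda^{-p})$ for every $p$.

Let $\D=\partial_z^2+c\partial_z-1$, and let $\Gamma_s$ be the kernel of $e^{s\D}$, which has mass $e^{-s}$. Put
$$J(z)=\tfrac14e^{-|z|/2},\qquad \rho=-\D J=\tfrac14\delta_0+\big(\tfrac34+\tfrac c2\,{\rm sgn}\,z\big)J,$$
where $\delta_y$ is the Dirac mass at $y$. Then $\rho$ is a probability measure, $\rho\ge J/4$, and $\int_0^\infty\Gamma_s*\rho\,ds=J$. Solutions are understood in the mild sense. Comparison principles for equations with a non-decreasing delayed term follow from $\Gamma_s\ge0$, step by step on intervals of length $h$.

Extend $g$ smoothly to a neighborhood of zero. By the implicit function theorem, for $k$ near $k_0$ there is a number $I_M(k)$ such that
$$f:=kg+I_M(k)$$
has fixed points $a$ near $0$ and $b$ near $b_0$ with $\int_a^b(f(u)-u)du=0$. Moreover $I_M(k_0)=0$ and $I_M'(k_0)=-g(b_0)/2$. We shall have $0<k_0-k=O(\delta)$, so that $0<a=O(\delta)$.

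The equation $4\phi''=\phi-f(\phi)$, which is equivalent to $\phi=J*f(\phi)$, has a decreasing solution with $\phi(-\infty)=b$, $\phi(0)=(a+b)/2$ and $\phi(+\infty)=a$. It converges exponentially at both ends and depends continuously on $k$ in the uniform norm. The layers $\phi(\sigma z)$, $\sigma=\pm1$, are stationary solutions of
\begin{equation}\label{loc}
u_t=\D u+\rho*f(u(t-h))+S
\end{equation}
when $S=0$. For either sign put
$$q=f'(\phi(\sigma z))>0,\qquad e=-\phi'(\sigma z)>0,\qquad \psi=(-\D^*)^{-1}(qe)>0.$$
Then $e=J*(qe)$ and $\int\psi=b-a$. Define
$$\mu_\sigma=\int\psi e+h\int qe^2,\qquad T=\Lambda^{12}\mu_+/(b-a).$$
The numbers $\mu_\pm$ are comparable to $1+h$. They are equal if $c=0$, and their ratio tends to $1$ if $h=\Lambda^2$. The {\it core} of the layer is a fixed bounded interval outside which $\phi$ is within $\eta/2$ of $a$ or $b$. We denote its indicator by $\one_{co}$. Since $qe\ge c'\one_{co}$ and $\rho*\one_{co}\le CJ*\one_{co}$,
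\begin{equation}\label{core}
e+h\,\rho*(qe)\ge c'(1+h)\,\rho*\one_{co}.
\end{equation}

\subsection{Motion of a layer}

\begin{lem}\label{layer}
Let $\delta^2\le\iota\le\Lambda^{-29}$, and let $w$ solve
$$w_t=\D w+\rho*(q\,w(t-h))+S\quad\hbox{on }[0,T'],\ T'\le T,$$
with $|w|,|S|\le C$. Suppose that for $|z|\le2r$ we have $|S|\le\iota$, and $|w|\le\Lambda^{11}\iota$ when $t\le0$. Then $|w|\le C\Lambda^{12}\iota$ for $|z|\le r$. If $T'=T$ and $\alpha=w(T,0)/e(0)$, then
\begin{equation}\label{end}
|w-\alpha e|\le C\Lambda^{10}\iota\quad\hbox{on }[T-h,T]\times[-r,r],
\end{equation}
\begin{equation}\label{mel}
\alpha=\frac1{\mu_\sigma}\int_0^T\!\!\int_{|z|\le2r}\psi S\,dz\,dt+O(\Lambda^{11}\iota).
\end{equation}
\end{lem}

\begin{proof}
{\it Bounds.} Fix a small $\nu>0$. Let $V$ be $1$ or $\cosh\nu z$, and let $\vartheta(t)>0$ be non-increasing with $\vartheta'\ge-\nu\vartheta/(1+h)$. Consider
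$$\bar w=\vartheta(t)\,J*V+\frac{C_1}{1+h}\Big(\int_{-h}^t\vartheta\Big)e .$$
We have $-\D(J*V)=\rho*V$, $V\le J*V\le V/(1-4\nu^2)$ and $q\le\gamma+C\one_{co}$. Hence (\ref{core}) gives
\begin{multline*}
\bar w_t-\D\bar w-\rho*(q\,\bar w(t-h))\\
\ge\vartheta\Big[\Big(1-4\nu-\frac{e^\nu\gamma}{1-4\nu^2}\Big)\rho*V+(c'C_1-C)\rho*\one_{co}\Big]\ge c'\vartheta V
\end{multline*}
if $C_1$ is large.

Split $w$ into two solutions by restricting the history and the source to $|z|\le2r$ and to $|z|>2r$. The choice $V=\cosh\nu z$, $\vartheta=e^{-2\nu r}$ shows that the second solution is negligible for $|z|\le r$. So we may replace $w$ by the first solution, and $S$ by its restriction. The choice $V=1$, $\vartheta=\iota+\Lambda^{11}\iota e^{-\nu t/(1+h)}$ then gives $|w|\le C\Lambda^{12}\iota$ everywhere.

{\it Regularity in time.} Extend $w$ by zero for $t<-h$ and put
$$(Qw)(t)=\int_0^\infty\Gamma_s*\rho*w(t-h-s)\,ds .$$
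Duhamel's formula gives $w=Q(qw)+\tilde S$ for $t\le T$, where $|\tilde S|\le C\iota+Ce^{-t/(2+2h)}$. On functions independent of $t$, the operator $Q$ acts as convolution with $J$. Since $J*q\le\gamma+Ce$ and $J*(qe)=e$, all powers $(Qq)^j$ are bounded on $L^\infty$ by one constant. Also, $Q$ multiplies $e^{-t/(2+2h)}$ by at most $4$. Iterating $n=\lfloor\Lambda^8\rfloor$ times, we obtain
\begin{equation}\label{iter}
w=(Qq)^nw+O(n\iota)\quad\hbox{for }T/2\le t\le T.
\end{equation}

For $0<s\le1$ we have $\Gamma_s*\rho\ge\epsilon_0J$ with a fixed $\epsilon_0\in(0,1)$. We use this to split off a uniformly distributed time step, as in coupling arguments for random walks:
$$Q=\epsilon_0\mathcal MJ+(1-\epsilon_0)Q',\qquad (\mathcal Mw)(t)=\int_0^1w(t-h-s)\,ds .$$
Here $Q'$ is a positive space-time convolution which also acts as $J$ on functions independent of $t$. The operator $\mathcal M$ commutes with $J$, $Q'$ and $q$. Therefore
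$$(Qq)^n=\sum_{j=0}^n\binom nj\epsilon_0^j(1-\epsilon_0)^{n-j}\mathcal M^j\mathcal B_j,$$
where each $\mathcal B_j$ is positive and $\mathcal B_j1=(Qq)^n1\le C$.

For $j\ge1$ the kernel of $\mathcal M^j$ is the density of a sum of $j$ uniform variables. It is unimodal and bounded by $Cj^{-1/2}$, so a translation by $s$ changes it by at most $C|s|j^{-1/2}$ in $L^1$. Summing over $j$ and using (\ref{iter}), we get
\begin{equation}\label{slow}
\|w(t)-w(t')\|_\infty\le C\Lambda^8\iota\,(1+|t-t'|),\qquad t,t'\in[T/2,T].
\end{equation}
Since $h\le\Lambda^2$, the equation $w=Q(qw)+\tilde S$ now yields $w(T)-J*(qw(T))=O(\Lambda^{10}\iota)$.

{\it Conclusion.} Every bounded continuous function $V$ satisfies
\begin{equation}\label{fred}
\|V\|_\infty\le C\big(\|V-J*(qV)\|_\infty+|V(0)|\big).
\end{equation}
It is enough to check this for $k=k_0$, because $q$ is continuous in $k$. Now $q$ is the sum of a function bounded by $\gamma$ and a compactly supported one. So $V\mapsto V-J*(qV)$ is invertible up to a compact operator. Its kernel consists of the bounded solutions of $4V''=V-qV$, and by the constancy of the Wronskian these are the multiples of $e$. This proves (\ref{fred}). Applying it to $w(T)-\alpha e$ and using (\ref{slow}), we obtain (\ref{end}), in fact for all $z$.

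Finally, since $J$ is even, $\int\psi\,\rho*(qw)=\int qe\,J*(qw)=\int qew$. Hence
$$\frac d{dt}\Big(\int\psi w(t)\,dz+\int_{t-h}^t\!\int qe\,w\,dz\,ds\Big)=\int\psi S\,dz .$$
The expression in parentheses is $O((1+h)\Lambda^{11}\iota)$ at $t=0$, and it is $\alpha\mu_\sigma+O((1+h)\Lambda^{10}\iota)$ at $t=T$. This gives (\ref{mel}).
\end{proof}

\subsection{Persistence of a phase}
The next lemma uses barriers of the type introduced by Fife and McLeod \cite{FM}.

\begin{lem}\label{strip}
There is $c_0>0$, depending only on $g$, with the following property. Fix $\omega>0$ and let $\Lambda$ be large. Let $(1+h)|y'(t)|\le c_0\omega\delta^2$, and put $\Pi=\{|z-y(t)|\le r/4\}$. Let $0\le u\le C$ solve (\ref{loc}) on $[0,t']$ with $|S|\le C$.
\begin{itemize}
\item[(a)] Suppose that in $\Pi$ we have $u\le C\delta$ for $t\le0$, $S\le C\delta$ for all $t$, and $S\le-\omega\delta^2$ for $t\ge t_1$. Then $u\le\eta$ for $|z-y(t)|\le r/16$.
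\item[(b)] Suppose that in $\Pi$ we have $u\ge b-C\delta$ for $t\le0$ and $S\ge\omega\delta^2$ for all $t$. Suppose also that $u\le U$ for $|z-y(t)|\le r$. Then $u\ge b-\eta$ for $|z-y(t)|\le r/16$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The function $f^+(u)=f(\min\{u,u_m\})$ is non-decreasing and $f^+\ge f$. It is $\gamma$-Lipschitz on $[0,3\eta]$ and on $[b-2\eta,\infty)$. Write $\xi=z-y(t)$ and put
$$\vartheta=\delta^{1/2}e^{-\nu(t-t_1)_+/(1+h)},\qquad s(t)=\frac{C_1}{1+h}\int_{-h}^t\vartheta=o(1),\qquad V=C_2e^{-\nu r/4}\cosh\nu\xi,$$
$$u^0=\phi(\xi+r/8-s)+\phi(r/8-\xi-s)-a,\qquad \bar u=u^0+\vartheta+V.$$
Let $\one_{co}$ now refer to the cores of the two layers of $u^0$, enlarged by one unit. The layers are $r/4$ apart, so $-\D u^0=\rho*f^+(u^0)$ up to a negligible error. By (\ref{core}) and $s(t)-s(t-h)\ge hs'(t)$,
$$u^0_t+\rho*\big[f^+(u^0(t))-f^+(u^0(t-h))\big]\ge c'C_1\vartheta\,\rho*\one_{co}-C(1+h)\sup|y'| .$$
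The term $V$ is negligible wherever $u^0<b-\eta$. Thus, up to a negligible error,
$$f^+(\bar u)-f^+(u^0)\le\gamma(\vartheta+V)+C\vartheta\one_{co}.$$
For $C_1$ large and $c_0$ small, the computation made for $\bar w$ above gives
$$\bar u_t-\D\bar u-\rho*f^+(\bar u(t-h))\ge c'(\vartheta+V)-\omega\delta^2 .$$
The right side dominates $S$ in $\Pi$, both before and after $t_1$. It also does so outside $\Pi$ if $C_2$ is large. For the same reasons $u\le\bar u$ when $t\le0$. Hence $u\le\bar u$, and (a) follows.

(b) Use $f^-(u)=f(\min\{u_+,b\})$, which is non-decreasing and satisfies $f^-\le f$ on $[0,U]$. The values $u>U$ produce only a bounded error, which is negligible in $\Pi$. The same computation shows that
$$\phi(\xi-r/8+s)+\phi(-r/8-\xi+s)-b-\vartheta-V$$
is a sub-solution.
\end{proof}

\section{Reduction to a System of Layers}

\begin{pro}\label{red}
Let $N\ge3$ be odd and $R_0,\varepsilon>0$. For $1\le i\le N$, $2\le l\le N$, $l\ne i$, let $D_{il}:\R\to\R$ be Lipschitz. There are $K,c,x_*,t_*,\mathcal I$ as in Theorem \ref{T2} and a continuous family of data indexed by $y^0\in[-R_0,R_0]^N$ with the following property. To each datum supported in $\mathcal I$ and close enough to the one indexed by $y^0$ there corresponds a path $y(\tau)$ with $y(0)=y^0$. As long as $\max|y_i-y_l|\le2R_0$, it satisfies
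$$\Big|y_i'-\sum_{l\ge2,\,l\ne i}D_{il}(y_i-y_l)\Big|\le\varepsilon,\qquad |x_\beta(t_*\tau)-ct_*\tau-x_*y_1(\tau)|\le C_\beta .$$
Along the family, the path depends continuously on $y^0$, locally uniformly in $\tau$.
\end{pro}

The proof occupies this section. All parameters are fixed before $\Lambda$. The terms $o(1)$ refer to $\Lambda\to\infty$ and are uniform in time and in the datum.

\subsection{The kernel}
Put $\sigma_i=(-1)^{i+1}$ and $\pi_i=-2^{i-N}/400$. The differences $\pi_i-\pi_l$, $i\ne l$, are all distinct. For $\xi_1>\dots>\xi_N$, we call the union of the intervals $(\xi_{2j+1},\xi_{2j})$ the {\it gap set} of $\xi$. Let $G^0$ be the gap set of $\pi$.

Let $B$ be the mean of the uniform densities on $[-0.07,-0.06]$ and $[0.04,0.09]$. Then $B*B=10$ on $[-\frac1{100},\frac1{100}]$. Define
$$\chi=\frac{|g'(u_*)|}{1+m|g'(u_*)|},\quad d_0=10\chi g(u_*),\quad A=\frac{1-k_0g'(0)}{1-mg'(0)},\quad \omega=\chi g(b_0)|G^0| .$$
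Choose $s_0>0$ with $s_0|D_{il}|_{Lip}\le d_0$ for all $i,l$. Then choose $d_1<d_0$ close to $d_0$, and finally $\epsilon_1>0$ small.

Define a function $Z$ on $[-\frac1{100},\frac1{100}]$ by $Z(x)=d_1x$ at $x=0,\pm\frac1{100}$, by
$$Z(\pi_i-\pi_l+\epsilon_1y)=d_1(\pi_i-\pi_l)+\epsilon_1s_0\sigma_i\sigma_lD_{il}(y),\qquad |y|\le2R_0+1,$$
and by linear interpolation elsewhere. For small $\epsilon_1$ this is well defined and $Z'\le d_0$. Thus
$$W:=(d_0-Z')/g(u_*)$$
is a bounded non-negative function, which we extend by zero. Its integral is $(d_0-d_1)/(50g(u_*))$. We take $d_1$ so close to $d_0$ that
\begin{equation}\label{d1}
A(d_0-d_1)|G^0|+M\textstyle\int W\le\omega .
\end{equation}
Let $\xi=\pi+\epsilon_1y$ with $|y_i-y_l|\le2R_0+1$, and let $G$ be its gap set. Since $\sum_{l\ge2}\sigma_l=0$,
\begin{equation}\label{signal}
Z'*\one_G(\xi_i)=\sum_{l\ge2}\sigma_lZ(\xi_i-\xi_l)=d_1|G^0|+\epsilon_1s_0\sigma_i\sum_{l\ge2,\,l\ne i}D_{il}(y_i-y_l).
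\end{equation}

For $0\le I=O(\delta)$, let $S_+(I)$ and $S_-(I)$ be the roots of $u=mg(u)+I$ near $u_*$ and near $0$. Put $m_\Lambda=m+\delta+\delta^2\int W$, and let $u_\Lambda$ be the fixed point of $m_\Lambda g$ near $u_*$. Set
$$I_\Lambda=(m_\Lambda-m)g(u_\Lambda),\qquad a_\Lambda=S_-(I_\Lambda),$$
so that $u_\Lambda=S_+(I_\Lambda)$. Since $I_M'(k_0)<0$, there is $k<k_0$ with $k_0-k=O(\delta)$ such that
\begin{equation}\label{k}
I_M(k)=\theta g(a_\Lambda)+I_\Lambda+\delta^2Ad_1|G^0|,\qquad \theta:=m-k .
\end{equation}

Truncating, normalizing and mollifying $\rho$, we obtain a smooth probability density $\rho_\Lambda$ supported in $[-\ell,\ell]$ such that $(\rho_\Lambda-\rho)*V$ is negligible for every bounded Lipschitz $V$. Define
$$K^0=\rho_\Lambda*\big(k\delta_0+\theta\delta_{-\Lambda}+K^1\big),\qquad
K^1(y)=\frac\delta\Lambda B\Big(\frac y\Lambda-L-\frac12\Big)+\frac{\delta^2}\Lambda W\Big(\frac y\Lambda-L\Big).$$
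The mass of $K^0$ is $m_\Lambda$. If $c=0$, we take
$$K(y)=K^0(y)+(1-m_\Lambda)\rho_\Lambda(y+101L\Lambda).$$
If $c=1$, $h=\Lambda^2$ and $m<1/2$, we take the even kernel
$$K(y)=K^0(y-h)+K^0(-y-h)+(1-2m_\Lambda)K^2(y),$$
where $K^2$ is a smooth even probability density supported in $[-1,1]$. In both cases $K(\cdot+ch)=K^0+K^3$, where $K^3\ge0$ is supported in $(-\infty,-100L\Lambda]$. So $u(t,z)=v(t,z+ct)$ solves
\begin{equation}\label{mov}
u_t=\D u+\rho_\Lambda*\big[f(u)+\Phi\big](t-h)+K^3*g(u(t-h)),
\end{equation}
where
$$\Phi(t,z)=\theta g(u(t,z+\Lambda))+I(t,z)-I_M(k),\qquad I=K^1*g(u)=O(\delta).$$

\subsection{The data and the induction hypothesis}
Let $X^0=\Lambda(\pi+\epsilon_1y^0)$. Consider the union of $(X_1^0,\infty)$, of $(-\infty,X_1^0-12L\Lambda)$, and of the translates of the gap set of $X^0$ by $-n\Lambda$, $0\le n\le2L+1$. Let $d(z)$ be the signed distance to the boundary of this union, positive inside it. The datum indexed by $y^0$ is
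$$u^{y^0}(s,z)=\big(\phi(d(z))-a-\delta\big)_+,\qquad -h\le s\le0.$$
It is Lipschitz and compactly supported. Put $\lambda=(\ln\Lambda)/(L\Lambda)$. We allow any datum that differs from $u^{y^0}$ by at most $\delta^3\min\{1,e^{-\lambda(z-X_1^0)}\}$. This includes a neighborhood of $u^{y^0}$ among the data supported in any fixed compact interval.

By Duhamel's formula, $u(t,\cdot)$ is bounded and stays within $\delta^3$ of a function with Lipschitz constant $C$. Hence
\begin{equation}\label{moll}
(\rho_\Lambda-\rho)*f(u)=O(\delta^3).
\end{equation}

Define the positions of the layers recursively by
$$X_i^{j+1}=X_i^j+\sigma_i\,\frac{u((j+1)T,X_i^j)-\phi(0)}{|\phi'(0)|}.$$
Let $X(t)=X^0$ for $t\le63T$. For $j\ge63$ let $X(jT)=X^0+X^{j-1}-X^{62}$, and interpolate linearly. These objects are defined for all times and are continuous in $y^0$ along the family. We argue as long as $y:=(X(t)/\Lambda-\pi)/\epsilon_1$ satisfies $|y_i-y_l|\le2R_0+\frac12$.

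For $0\le n\le2L+1$, let $G_n(t)$ be the gap set of $X(t)$ translated by $-n\Lambda$, and put $r_n=(n+\frac12)r$. Define the {\it low} and {\it high} sets
$$\Lo(t)=[X_1+r/2,\infty)\cup\bigcup_n\{z\in G_n:{\rm dist}(z,\partial G_n)\ge r_n\},$$
$$\Hi(t)=\{z\in[X_1-(10L+\tfrac12)\Lambda,\,X_1-r/2]:{\rm dist}(z,G_n)\ge r_n\hbox{ for all }n\}.$$
Put $\iota_j=\max\{\Lambda^{-29-j/2},\Lambda^{1/2}\delta^2\}$ and $w_i^j=u-\phi(\sigma_i(z-X_i^j))$. We shall prove the following.
\begin{itemize}
\item[(P1)] $u\le\Omega:=\delta^{1/2}e^{-\lambda(z-X_1(t))}$ for $z\ge X_1(t)+r/2$.
\item[(P2)] $u\le\eta$ on $\Lo(t)$, and $u\ge b-\eta$ on $\Hi(t)$.
\item[(P3)] $|w_i^j|\le\Lambda^{13}\iota_j$ for $jT-h\le t\le(j+1)T$ and $|z-X_i^j|\le r$.
\item[(P4)] $(1+h)|X_i'|\le c_0\omega\delta^2$, and $X(t)=X^j+o(1)$ for $jT\le t\le(j+1)T$.
\end{itemize}
These statements hold for $t\le0$. We assume them up to some time and extend them by $h$. On the new interval the source in (\ref{mov}) involves only times at which they are known.

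\subsection{Estimates away from the layers}
By (P1), the last term of (\ref{mov}) is $O(\delta^3)$ for $z\ge X_1-20L\Lambda$. Duhamel's formula therefore gives the following {\it averaging principle} for $z\ge X_1-19L\Lambda$. Up to $O(\delta^3)$, the value $u(t,z)$ is a convex combination of the numbers
\begin{equation}\label{avg}
kg(u(t',z'))+\theta g(u(t',z'+\Lambda))+I(t',z')=f(u(t',z'))+\Phi(t',z')
\end{equation}
with $t-h-\ell\le t'\le t-h$, $t'\ge-h$ and $|z'-z|\le3\ell$. When $t\le\ell$, the values $u(0,z')$ must be included as well. In particular, $u\le mM+O(\delta)<U$ in this region.

The {\it column} over $(t,z)$ is the set of points $(t',z')$ such that $\max\{-h,t-t_0\}\le t'\le t-h$ and $|z'-z-j\Lambda|\le L\ell$ for some integer $0\le j\le L/10$. We call it low if all its points satisfy $z'\in\Lo(t')$, and high if they all satisfy $z'\in\Hi(t')$. By (P4), $X$ changes by $o(1)$ during a time $t_1$.

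\begin{lem}\label{col}
If the column over $(t,z)$ is low, then $u(t,z)=O(\delta)$. Now let $t\ge t_0$ and $0\le I_0,\epsilon\le C\delta$.
\begin{itemize}
\item[(a)] If the column is high and $|I-I_0|\le\epsilon$ on it, then $|u(t,z)-S_+(I_0)|\le2\epsilon+O(\delta^3)$.
\item[(b)] If the column is low and $I\le I_0$ on it, then $u(t,z)\le S_-(I_0)+O(\delta^3)$. The same holds with both inequalities reversed.
\end{itemize}
\end{lem}

\begin{proof}
Apply the averaging principle $\lfloor L/10\rfloor$ times. Each application replaces an interval known to contain the values of $u$ by its image under $mg$, enlarged by the range of $I$ and by $O(\delta^3)$.

In case (a) we start from $[b-\eta,U]$. By (\ref{attr}), a bounded number of steps brings the interval into a neighborhood of $u_*$ on which $m|g'|\le1/2$. After that, each step halves the distance to $S_+(I_0)$ and adds $\epsilon+O(\delta^3)$. The factor $2^{-L/10}$ is negligible.

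In case (b) we start from $[0,\eta]$, where $mg$ is increasing and $\gamma$-Lipschitz. The first assertion follows in the same way, because the initial values in $\Lo(0)$ are $O(\delta^3)$.
\end{proof}

The same iteration can be made with the right side of (\ref{avg}) and the contraction $f$. Suppose that $|\Phi|\le\epsilon$ for $|z'-X_i|\le4r$ during the preceding time $t_0$. We then obtain
\begin{equation}\label{ann}
|w_i^j(t,z)|\le C\epsilon+O(\delta^3)\quad\hbox{for }r\le|z-X_i^j|\le3r,\ t\ge t_0 .
\end{equation}
For $t<t_0$ the initial error $O(\delta)$ has to be added.

\subsection{Computation of the input}
We write $(n,x)$ for the point $X_1+(x-n)\Lambda$. Let $G=(G_0-X_1)/\Lambda$ and $B_G=B*\one_G$. By the definition of $K^1$,
\begin{equation}\label{I}
I(n,x)=\delta\int B(y)g\big(u(n+L+\tfrac12,x-y)\big)dy+\delta^2\int W(y)g\big(u(n+L,x-y)\big)dy .
\end{equation}
Below, $n$ is an integer. Each step uses the previous one on a time interval of length at most $2t_0$, so all conclusions hold for $t\ge8t_0$.

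{\it Step 1.} Let $L/2\le n\le5L$ and $|x|\le\frac12$. We discard the $x$ within $3Lr/\Lambda$ of $\partial G$, which form a set of measure $o(1)$. If $x\notin G$, the column over $(n,x)$ is high, so $u=u_\Lambda+O(\delta)$. If $x\in G$ and $n\le2L+1$, the column is low, so $u=O(\delta)$. If $n\ge2L+2$, the point belongs to $\Hi$, so $g(u)\ge\frac34g(b_0)$.

{\it Step 2.} Consider the points $(n+\frac12,x)$ with $|x|\le\frac14$. By (\ref{I}) and Step 1,
$$I-I_\Lambda=-\delta g(u_*)B_G(x)+o(\delta)\qquad\hbox{for }0\le n\le L,$$
while for $L<n\le3L+1$
\begin{equation}\label{deep}
-\delta\big(g(u_*)-\tfrac34g(b_0)\big)B_G(x)-o(\delta)\le I-I_\Lambda\le\delta g(u_*)B_G(x)+o(\delta).
\end{equation}
The columns over these points are high when $n\ge L/2$. Since $(g\circ S_+)'(0)=-\chi$, Lemma \ref{col}(a) gives
\begin{equation}\label{gain}
g(u)=g(u_\Lambda)+\delta\chi g(u_*)B_G(x)+o(\delta)\qquad\hbox{for }L/2\le n\le L .
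\end{equation}
This is where the negative slope of $g$ is used: a gap increases the number of births.

For $L\le n\le3L+1$, the same lemma with $I_0=I_\Lambda$ gives $|u-u_\Lambda|\le2\delta g(u_*)B_G+o(\delta)$. Put $\varpi=|g'(u_*)|$. One more use of the averaging principle, with (\ref{deep}), shows that for $n>L$
$$u-u_\Lambda\ge-\delta\big(g(u_*)-\tfrac34g(b_0)+2m\varpi g(u_*)\big)B_G-o(\delta).$$
Now $\varpi=\chi(1+m\varpi)$, and $4\varpi M\le\frac14g(b_0)$ by (\ref{flat}). Therefore
\begin{equation}\label{less}
g(u)\le g(u_\Lambda)+\delta\chi\big(g(u_*)-\tfrac12g(b_0)\big)B_G(x)+o(\delta)\qquad\hbox{for }L<n\le3L+1 .
\end{equation}

{\it Step 3.} Consider the points $(n,x)$ with $|x|\le\frac1{200}$. There $B*B_G(x)=10|G|$. We insert (\ref{gain}) and Step 1 into (\ref{I}), and recall that $d_0-g(u_*)W=Z'$. This yields
\begin{equation}\label{top}
I=I_\Lambda+\delta^2\big(Z'*\one_G(x)+o(1)\big)\qquad\hbox{for }-L/2\le n\le0 .
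\end{equation}
Using (\ref{less}) instead, we get
\begin{equation}\label{bottom}
I\le I_\Lambda+\delta^2\big(d_0|G|-5\chi g(b_0)|G|+M\textstyle\int W+o(1)\big)\qquad\hbox{for }1\le n\le2L+1 .
\end{equation}
We have $|G|=|G^0|+O(\epsilon_1)$. By (\ref{d1}), in both ranges $I\le I_\Lambda+\delta^2(d_0|G|+o(1))$.

{\it Step 4.} Let $|z-X_i|\le4r$. The column over $z+\Lambda$ is low, and (\ref{top}) holds on it. Note that
$$1+\theta\,(g\circ S_-)'(0)=A+o(1).$$
So Lemma \ref{col}(b), (\ref{k}) and (\ref{signal}) give
\begin{equation}\label{force}
\Phi=\delta^2\Big(A\epsilon_1s_0\sigma_i\sum_{l\ge2,\,l\ne i}D_{il}(y_i-y_l)+o(1)\Big).
\end{equation}

Next let $z\in G_n$ with $1\le n\le2L+1$ and ${\rm dist}(z,\partial G_n)\ge nr$. The column over $z+\Lambda$ is again low. By Lemma \ref{col}(b),
$$\theta g(u(z+\Lambda))\le\theta g(a_\Lambda)+\delta^2\big((A-1)d_0|G|+o(1)\big).$$
We add (\ref{bottom}) and use (\ref{k}) and (\ref{d1}). For small $\epsilon_1$ this gives
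\begin{equation}\label{margin}
\Phi\le\delta^2\big(-4\omega+O(\epsilon_1)+o(1)\big)\le-2\omega\delta^2 .
\end{equation}
In both regions we also have $\Phi=O(\delta)$ at all times, by the first assertion of Lemma \ref{col}.

\subsection{End of the proof of Proposition \ref{red}}

{\it Proof of (P3) and (P4).} On $[jT,(j+1)T]$, the function $w_i^j$ solves the linear equation of Lemma \ref{layer}, centered at $X_i^j$, with a bounded source. By (P3) and (\ref{ann}), $|w_i^j(t-h)|\le\Lambda^{13}\iota_j$ within distance $3r$ of $X_i^j$. So, by (\ref{mov}) and (\ref{moll}), within distance $2r$ the source is
\begin{equation}\label{source}
S=\rho_\Lambda*\Phi(t-h)+O(\delta^3+\Lambda^{26}\iota_j^2).
\end{equation}
Here $\Phi=O(\delta)$ if $j=0$, and $\Phi=O(\delta^2)$ if $j\ge1$. Hence $|S|\le\iota_j$.

The hypothesis of Lemma \ref{layer} on the history holds for $j=0$. When it holds for $j$, the lemma gives (P3) for $j$, and $X_i^{j+1}=X_i^j+\sigma_i\alpha$ with $|\alpha|\le C\Lambda^{12}\iota_j$. Now
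$$\phi(\sigma_i(z-X_i^{j+1}))=\phi(\sigma_i(z-X_i^j))+\alpha e+O(\alpha^2).$$
Together with (\ref{end}) and (\ref{ann}), this shows that $|w_i^{j+1}|\le C\Lambda^{10}\iota_j\le\Lambda^{11}\iota_{j+1}$ on the last interval of length $h$, for $|z-X_i^{j+1}|\le2r$. This is the hypothesis for $j+1$.

For $j\ge61$ we have $\iota_j=\Lambda^{1/2}\delta^2$. The errors in (\ref{source}) and (\ref{mel}) are then $o(\delta^2)$ and $o(\Lambda^{12}\delta^2)$, respectively. From (\ref{force}) we obtain
\begin{equation}\label{law}
X_i^{j+1}-X_i^j=\Lambda^{12}\delta^2\Big(A\epsilon_1s_0\sum_{l\ge2,\,l\ne i}D_{il}(y_i-y_l)+o(1)\Big).
\end{equation}
Thus $(1+h)|X_i'|\le C(\epsilon_1+o(1))\delta^2$, with $C$ independent of $\epsilon_1$. Every single displacement is $O(\Lambda^{-17})$. So (P4) holds if $\epsilon_1$ is small.

{\it Proof of (P1).} For $r/2\le z-X_1\le r$, the bound follows from (P3). For $z\ge X_1+3r/4$ we estimate the birth term $(K^0+K^3)*g(u(t-h))$.
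\begin{itemize}
\item The two bumps of total mass $m$ contribute at most $(mg'(0)+o(1))\Omega$.
\item The kernel $K^1$ reaches at most $(L+1)\Lambda$ behind $z$. Over this distance $\Omega$ changes by a factor less than $\Lambda^2$. So its contribution is $O(\delta^{1/2}\Lambda^2\Omega)=o(\Omega)$.
\item The kernel $K^3$ contributes $O(\Lambda^{-100}\Omega)$.
\end{itemize}
Now use Duhamel's formula at $z\ge X_1+r$. The sources and initial values located behind $X_1+3r/4$ contribute $O(e^{-c'(z-X_1)})=o(\Omega)$, and the other initial values also contribute $o(\Omega)$. Since $\lambda\to0$ and $X_1$ moves slowly, we get $u\le(mg'(0)+o(1))\Omega<\Omega$.

{\it Proof of (P2).} First take a point of $\Lo\cap G_n$ or of $\Hi$ at distance at least $r/32$ from the boundary of that set. In the first case the translate of its neighborhood by $\Lambda$ also lies in $\Lo$, and the averaging principle gives $u\le\gamma\eta+O(\delta)<\eta$. In the second case it gives $u\ge b-\gamma\eta-O(\delta)>b-\eta$.

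It remains to treat the points near the boundaries. Those next to $X_1,\dots,X_N$ are covered by (P3). Every other boundary point is a translate $y(t)$ of some $X_i(t)$. By (\ref{mov}) and (\ref{moll}), $u$ solves (\ref{loc}) with $S=\rho_\Lambda*\Phi(t-h)+O(\delta^3)$ near $y(t)$.

At a boundary point of $\Lo$, Lemma \ref{strip}(a) applies by (\ref{margin}). At a boundary point of $\Hi$, including the leftmost one, the translate of the strip $\Pi$ by $\Lambda$ lies well inside $\Hi$. So $\Phi\ge\theta g(b-\eta)-O(\delta)\ge c'$ there, and Lemma \ref{strip}(b) applies. This closes the induction.

Finally, put
$$x_*=\epsilon_1\Lambda,\qquad t_*=\frac{T}{As_0\Lambda^{11}\delta^2},\qquad y(\tau)=\frac{X(63T+t_*\tau)/\Lambda-\pi}{\epsilon_1}.$$
By (\ref{law}), $y$ satisfies the required differential inequality when $\Lambda$ is large. By (P1) and (P2), $x_\beta(t)-ct-X_1(t)$ is bounded by a constant depending only on $\beta$ and on the parameters. This proves Proposition \ref{red}. \qed

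\section{Proof of Theorem \ref{T2} and Theorem \ref{T1}}

\subsection{Proof of Theorem \ref{T2}}
Put $x_i=y_i-y_2$. Let $f_i$ be Lipschitz functions and let $A_{il},c_l$ be real numbers, with $c_1=0$. For $i\ne2$ and $l\ge3$, $l\neq i$, choose
$$D_{2l}(y)=-c_ly,\quad D_{il}(y)=-(A_{il}+c_l)y,\quad D_{i2}(y)=f_i(y)+\Big(c_i+\sum_{l\ge3,\,l\ne i}(A_{il}+c_l)\Big)y .$$
The system of Proposition \ref{red} then becomes
\begin{equation}\label{net}
x_i'=f_i(x_i)+\sum_{l\ge3,\,l\ne i}A_{il}x_l\quad(i\ne2),\qquad y_2'=\sum_{l\ge3}c_lx_l,
\end{equation}
up to errors that are as small as we wish.

By the Stone--Weierstrass theorem, $F$ and $H$ are within $\varepsilon/3$ on the ball $|P|\le R$ of finite sums $\sum_jF_je^{l_j\cdot P}$ and $\sum_jH_je^{l_j\cdot P}$. We use the variables $x_3,\dots,x_N$ as the coordinates of $P$ and as auxiliary variables $q_j$, and we put $Y=y_2$. Consider
$$P'=\sum_jF_jq_j,\qquad Y'=\sum_jH_jq_j,\qquad q_j'=M_0(l_j\cdot P-\ln q_j),\qquad x_1'=-x_1 .$$
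The logarithm is modified outside a large compact subset of $(0,\infty)$ so as to be Lipschitz. If necessary, we add a variable obeying $x'=-x$ to make $N$ odd. This system has the form (\ref{net}).

We start from $P=p$, $q_j=e^{l_j\cdot p}$, with the other variables equal to zero. The quantity $E_j=\ln q_j-l_j\cdot P$ satisfies $E_j'=-M_0E_j/q_j-l_j\cdot P'$ up to a small error. While $|P|\le R$ and $|E_j|\le1$, the numbers $q_j$, $1/q_j$ and $|P'|$ are bounded independently of $M_0$. So the $E_j$ remain as small as we wish if $M_0$ is large.

Hence all the $x_i$ stay in a box that can be fixed in advance, and this determines $R_0$. With a small enough error in Proposition \ref{red}, we obtain $|P'-F(P)|\le\varepsilon$ and $|Y'-H(P)|\le\varepsilon$. Since $y_1-Y=x_1$ is bounded, the estimate for $x_\beta$ follows as well. \qed

\subsection{Proof of Theorem \ref{T1}}
We iterate a map by means of a clock and two registers, as in \cite{Br}, and then use a covering argument in the spirit of \cite{KY}.

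Choose a continuous $\Theta:\R\to[-2,2]$ with the following property. For each $s\in[-1,1]$, the interval $[s-\varepsilon/8,s+\varepsilon/8]$ contains points where $\Theta=2$ and where $\Theta=-2$. It also contains one of finitely many non-degenerate {\it flat} intervals, on each of which $\Theta$ equals the midpoint of that interval.

Apply Theorem \ref{T2} with $R=10$, with an accuracy $\varepsilon'$, and with $P=(\zeta,x,y)\in{\mathbb C}\times\R^2$ governed by
$$\zeta'=(1-|\zeta|^2+2\pi i)\zeta,\quad x'=M_0({\rm Im}\,\zeta)_-(y-x),\quad y'=M_0({\rm Im}\,\zeta)_+(\Theta(x)-y).$$
Take $H=\pi({\rm Im}\,\zeta)_+x$, and start from $p=(1,s,s)$ with $|s|\le2$.

We have $|\zeta|=1+O(\varepsilon')$ and $(\arg\zeta)'=2\pi+O(\varepsilon')$. Let $\tau_j$ be the time at which $\arg\zeta=2\pi j$, and put $x_j=x(\tau_j)$. During the first half of a turn, $x$ changes by $O(\varepsilon')$ and $y$ relaxes towards $\Theta(x)$. During the second half, $y$ changes by $O(\varepsilon')$ and $x$ relaxes towards $y$. In each half, the initial discrepancy is reduced by a factor at most $e^{-M_0/4}$.

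Given $\varepsilon''>0$, we take $M_0$ large and then $\varepsilon'$ small. By induction, $|x|,|y|\le3$ for all time, and
$$|x_{j+1}-\Theta(x_j)|\le\varepsilon'',\qquad |Y(\tau_{j+1})-Y(\tau_j)-x_j|\le\varepsilon'',\qquad |\tau_{j+1}-\tau_j-1|\le\varepsilon'' .$$
We choose $\varepsilon''$ smaller than $\varepsilon/10$ and than half the length of every flat interval. Put
$$X(t)=ct+x_*Y(t/t_*),\qquad T_j=t_*\tau_j,\qquad \sigma_*=x_*/t_* .$$

(i) If $x_0$ is the midpoint of a flat interval, then all $x_j$ stay in that interval. This holds for every datum close to $v^p$, and (i) follows.

(ii) Along the family $v^p$, each $x_j$ is a continuous function of $s$. Suppose that its values on a compact interval $\mathcal S_j$ cover $[-\frac32,\frac32]$. This is true for $j=0$ and $\mathcal S_0=[-2,2]$. Choose a compact subinterval $\mathcal S_{j+1}$ which $x_j$ maps onto $[s_j-\varepsilon/8,s_j+\varepsilon/8]$. On $\mathcal S_{j+1}$ the function $x_{j+1}$ takes values above $\frac32$ and below $-\frac32$, so the construction continues. For $s\in\bigcap_j\mathcal S_j$ we have $|x_j-s_j|\le\varepsilon/8$ for all $j$, which proves (ii). \qed

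\subsection{Proof of the corollaries}
For Corollary \ref{C1}, take $\varepsilon=1/4$ and let $(s_j)$ consist of alternating blocks of $1$ and $-1$, of lengths $1!,2!,3!,\dots$

For Corollary \ref{C2}, put $\epsilon=p_0/p_1\le1/4$. Then $g(u)/u=p_1(\epsilon+u)e^{-u}$ has a single hump, at $u_1=1-\epsilon$. The derivative
$$g'(u)=p_1\big(\epsilon+(2-\epsilon)u-u^2\big)e^{-u}$$
changes sign once and is positive on $[0,\frac32]$. Moreover,
$$\int_0^{3/2}g-\tfrac34g(\tfrac32)=p_1e^{-3/2}\Big[2e^{3/2}-\tfrac{143}{16}+\epsilon\big(e^{3/2}-\tfrac{29}8\big)\Big]>0 .$$
So {\bf (M)} and {\bf (A)} hold. Condition {\bf (O)} holds with $u_0=2$, because $g'(2)=-p_0e^{-2}$ and $\epsilon(e^2-1)<2$. If $p_0\ge2$, then $M>g'(0)u_m\ge2u_m$.

For Corollary \ref{C3}, take $g=g_0-\epsilon\varphi$. Here $\varphi$ is smooth and non-decreasing, vanishes on $[0,u_3]$, has $\varphi'>0$ on $(u_3,u_3+1)$, and is constant afterwards. For small $\epsilon>0$, conditions {\bf (M)} and {\bf (A)} persist, and {\bf (O)} holds just to the right of $u_3$. Such functions $g_0$ exist: take the function of Corollary \ref{C2} on $[0,\frac32]$ and continue it as a concave function that is constant on $[2,\infty)$. \qed

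\end{document}
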